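\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Nm}{\mathrm N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Dirichlet series of Hecke $L$-functions]{Torus periods in arbitrary degree and the Dirichlet series of moments of Hecke $L$-functions}
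\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $E$ of any degree, we form Dirichlet series whose coefficients are products of Hecke $L$-functions of $E$, indexed by the unramified Hecke characters. We determine exactly which of these series are meromorphic in all their variables. The first and the second moment always are, and for the first we find the polar divisor. For quadratic $E$, we also continue the series of twisted $L$-functions of a cusp form on $\PGL_2$ over $E$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $E$ be a number field of degree $n\ge2$ with ring of integers $\OO$, and put $d=n-1$. We give $V=E\otimes\R$ the scalar product $\langle x,y\rangle=\frac1n\sum_{\iota:E\to\CC}\iota(x)\overline{\iota(y)}$. The orthogonal complement of $1$ is the trace zero subspace $V_0$. It is the Lie algebra of the compact abelian Lie group
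\[
C=\mathbb A_E^\times/E^\times\,\R_{>0}\,\widehat{\OO}^\times .
\]
Up to powers of the norm, the characters $\chi$ of $C$ are all the Hecke characters of $E$ unramified at the finite places. We write $\chi(\exp v)=e^{i\langle v_\chi,v\rangle}$ for $v\in V_0$, and put $|\chi|=|v_\chi|$. For example, the character $(a/|a|)^{4m}$ of $\Q(i)$ has $|\chi|=4|m|$.

For integers $k,l\ge0$ with $k+l\ge1$, consider the series
\[
D^{k,l}_E(\mathbf s,w)=\sum_{|\chi|\ne0}\ \prod_{i=1}^{k}L(s_i,\chi)\prod_{i=k+1}^{k+l}L(s_i,\bar\chi)\cdot|\chi|^{-w},
\]
which converges when $\re w$ is large in terms of $\mathbf s$. For quadratic $E$, the series $D_E^{1,0}$ is, up to finitely many terms and an exponential factor, the double Dirichlet series of Reznikov \cite{R}, who proved that it is meromorphic on $\CC^2$. We settle the question of continuation for all $E$, $k$ and $l$.

\begin{theorem}\label{main}
The series $D^{k,l}_E(\mathbf s,w)$ has a meromorphic continuation to $\CC^{k+l+1}$ if and only if $\max(k,l)=1$ or $n=k+l=2$.
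\end{theorem}

Since the series is holomorphic for large $\re w$, one may specialize $\mathbf s$. In particular, $\sum_{|\chi|\neq0}|L(\frac12,\chi)|^2|\chi|^{-w}$ is meromorphic on $\CC$ for every $E\neq\Q$.

\subsection{Poles}
Throughout, $j$ runs over the non-negative integers. Let $\Lambda_E$ be the orthogonal projection of $\OO$ to $V_0$; its similarity class is the shape of $E$. Using the measure on $C$ induced from $V_0$, put
\[
c(w)=\frac{\vol(C)\,\Gamma(\frac{d-w}2)}{2^{w}\pi^{d/2}\,\Gamma(\frac w2)},\qquad c_E=\frac{2\vol(C)}{(4\pi)^{d/2}\,\Gamma(\frac d2)} .
\]
Let $\mathcal R\subset\CC$ be the discrete set consisting of $\frac12\Z$, the numbers $\frac12+it-j$ with $\frac14+t^2$ the eigenvalue of a Maass cusp form for $\SL_2(\Z)$, and the numbers $\varrho/2-j$ with $\zeta(\varrho)=0$.

\begin{theorem}\label{poles}
{\rm(i)} The polar divisor of $D^{1,0}_E(s,w)$ consists exactly of the lines
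\[
w=d\qquad\text{and}\qquad w=n-ns-2j,
\]
each with multiplicity one. The residues in $w$ along $w=d$ and $w=n-ns$ are
\[
c_E\,\zeta(ns)\qquad\text{and}\qquad c(n-ns)\sum_{v\in\Lambda_E\setminus0}|v|^{1-ns},
\]
the last series being understood by analytic continuation.

{\rm(ii)} The poles of $D^{1,1}_E(s_1,s_2,w)$ lie on the planes
\[
w=d,\quad w+ns_i=n-j,\quad w+n(s_1+s_2)=2n-1-j,\quad w-d+\tfrac n2(s_1+s_2)\in\mathcal R .
\]
\end{theorem}

\subsection{Cusp forms}
For quadratic $E$, the product of two Hecke $L$-functions may be replaced by a cuspidal $L$-function of degree two.

\begin{theorem}\label{cusp}
Let $E$ be quadratic, and let $\pi$ be a cuspidal automorphic representation of $\PGL_2(\mathbb A_E)$ unramified at the finite places. Then
\[
D_\pi(s,w)=\sum_{|\chi|\ne0}L(s,\pi\otimes\chi)\,|\chi|^{-w}
\]
has a meromorphic continuation to $\CC^2$. Its poles lie on the lines $w=1$, $w+4s=3-j$ and $w+2s-1\in\mathcal R$.
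\end{theorem}

One may take for $\pi$ the base change of a Hecke--Maass cusp form $\phi$ of level one, and put $s=\frac12$. By Waldspurger's formula, the coefficients then correspond to the squares $|a_m|^2$ of the torus periods of $\phi$. It is pointed out in \cite{R} that the method used there treats $a_m$ and not $|a_m|^2$.

\subsection{Torus periods}
By Hecke's formula, $L(s,\chi)$ is a torus period of a degenerate Eisenstein series on $\PGL_n$. As in \cite{R}, we realize the weight $|\chi|^{-w}$ by a singular test vector. For one $L$-function, this vector is singular at a rational point of $\mathbb P^{n-1}$, and Poisson summation suffices. For two $L$-functions, it is singular along the diagonal of $\mathbb P^{n-1}\times\mathbb P^{n-1}$, and we have to sum over nearly proportional pairs of elements of $E$. We group these pairs according to the rank two lattice they generate. Each group is a Poincar\'e series for $\SL_2(\Z)$, whatever the degree of $E$, and the spectral theorem continues it in $w$.

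The continued Poincar\'e series grow in the cusp, faster as $\re w$ decreases, so that the sum over lattices diverges. We isolate the growth in Eisenstein series, whose sum over lattices can be taken in a different order. This gives the continuation to a half-space which does not depend on $w$, and a convexity argument completes the proof.

\subsection{Remarks}
1. For quadratic $E$, only a set containing the poles of $D^{1,0}_E$ is obtained in \cite{R}. That paper also records an observation of its referee, that the Lerch zeta function gives the exact poles. Our treatment of one factor is in the same elementary spirit.

2. Second moments in degree two have been studied extensively. Motohashi \cite{Mt} treats the Mellin transform of $|\zeta(\frac12+it)|^4$, which corresponds to the algebra $\Q\oplus\Q$. Sarnak \cite{Sa} and Ji \cite{J} study moments for the characters of $\Q(i)$, and Yang \cite{Y} proves a Motohashi formula for quadratic extensions. Thus the appearance of $\mathcal R$ is to be expected for $n=2$. For $n\ge3$, Hecke's formula was applied to class group characters by Khayutin \cite{Kh}, but we know of no earlier continuation of $D_E^{1,0}$ or $D_E^{1,1}$.

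3. Several of our tools are borrowed. The continuation of Poincar\'e series through the resolvent is Selberg's \cite{Se}, and summation over sublattices is classical in the theory of Koecher--Maass series \cite{Ma}. For the use of Bochner's theorem see \cite{DGH}, and for Euler products as obstructions to continuing moment series see \cite{DGG}. Our use of the Kirillov model follows Blomer and Harcos \cite{BH}. Double Dirichlet series of split shifted convolutions are continued in \cite{HH}.

4. We do not decide which of the hyperplanes in Theorems \ref{poles}(ii) and \ref{cusp} are really polar, and we prove no bounds in vertical strips. The negative part of Theorem \ref{main} concerns all the variables together. It does not exclude continuation in $w$ for a fixed $\mathbf s$.

\section{Test vectors and automorphic functionals}

We write $u=w-d$ and $e(x)=e^{2\pi ix}$. A family in a Fr\'echet space of functions is holomorphic if it is pointwise holomorphic and locally bounded. It is meromorphic if it locally becomes holomorphic after multiplication by a non-zero holomorphic function of the parameters. Our constructions are linear in the test functions, with estimates in finitely many seminorms, locally uniformly in the parameters. We may therefore substitute meromorphic families of test functions in them.

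\subsection{Convexity}\label{convex}
The map $\chi\mapsto v_\chi$ is finite-to-one onto a lattice in $V_0$. For $\chi\ne1$, the function $L(s,\chi)$ is entire, and the convexity bound gives $L(s,\chi)\ll(1+|\chi|)^{n(2+|\re s|)}$ locally uniformly in $s$. The same holds for $L(s,\pi\otimes\chi)$, with $2n$ in place of $n$. Hence each of our series $D$ is holomorphic in the convex tubes
\[
\mathcal T_{abs}=\{\re s_i>1,\ \re w>d\},\qquad \mathcal T_0=\Big\{\re w>d+2n\sum_i(2+|\re s_i|)\Big\}.
\]

\begin{lemma*}
Let $\mathcal T_1=\{\re\sum s_i>B\}$ for some $B$. Suppose that $D$ continues meromorphically from $\mathcal T_{abs}\cap\mathcal T_1$ to $\mathcal T_1$, with poles on hyperplanes $\xi_p(\mathbf s,w)\in S_p$, for finitely many linear forms $\xi_p$ and closed discrete sets $S_p\subset\CC$. Then $D$ is meromorphic everywhere, and its poles lie on those of these hyperplanes which do not meet $\mathcal T_{abs}\cup\mathcal T_0$.
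\end{lemma*}

\begin{proof}
The set $\mathcal T_0\cap\mathcal T_1$ is convex and meets $\mathcal T_{abs}$, so $D$ is defined on $\mathcal T_0\cup\mathcal T_1$. Each hyperplane meets $\mathcal T_1$ in a connected set, along which $D$ has a well-defined order. By the Weierstrass theorem there are entire functions $W_p$, vanishing only on $S_p$, such that $D\prod W_p(\xi_p)$ is holomorphic in $\mathcal T_0\cup\mathcal T_1$. Bochner's theorem \cite[Theorem 2.5.10]{Ho} states that a holomorphic function on a connected tube extends to its convex hull. Here the hull is the whole space: any $(\mathbf s,w)$ is the midpoint of $(s_i+R,w-R')\in\mathcal T_1$ and $(s_i-R,w+R')\in\mathcal T_0$ for suitable $R,R'$. Finally, a hyperplane through a point of holomorphy is not polar.
\end{proof}

\subsection{The kernel}\label{kernel}
Put $K_w=\sum_{|\chi|\ne0}|\chi|^{-w}\chi$ for $\re w>d$. Fix a radial $\eta\in C_c^\infty(V_0)$ equal to $1$ near $0$. We take its support in a ball so small that $\exp$ maps the ball injectively to $C$, and that for $v$ in the ball the angle between any non-zero $\alpha\in V$ and $\alpha\exp v$ is less than $1/10$. For $v$ in this ball and $r>0$, put
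\[
K^0_w(\exp v)=U_w(r\exp v)=\eta(v)|v|^{u},
\]
and extend $K_w^0$ to $C$ and $U_w$ to $V$ by zero.

\begin{lemma*}
We have $K_w=c(w)K^0_w+S_w$, where $S_w\in C^\infty(C)$ is meromorphic on $\CC$, with at most simple poles at $w=d+2j$. As $w\downarrow d$, the function $(w-d)K_w$ tends boundedly to $c_E$ at the identity and to $0$ elsewhere.
\end{lemma*}

\begin{proof}
Let $\Theta_t=\sum_\chi e^{-t|\chi|^2}\chi$ and $\Theta_\infty=\sum_{|\chi|=0}\chi$. Comparing Fourier coefficients, we get
\[
\Theta_t(x)=\vol(C)(4\pi t)^{-d/2}\sum_{\exp v=x}e^{-|v|^2/4t}.
\]
We also have
\[
\Gamma(\tfrac w2)K_w=\int_1^\infty(\Theta_t-\Theta_\infty)t^{w/2-1}dt-\frac2w\Theta_\infty+\int_0^1\Theta_t\,t^{w/2-1}dt .
\]
The first integral is an entire family of smooth functions. In the last one, insert $1=\eta(v)+(1-\eta(v))$. The second part is again smooth and entire, and for the first we use
\[
\int_0^1e^{-|v|^2/4t}\,t^{u/2-1}dt=\Gamma(-\tfrac u2)\Big(\frac{|v|}2\Big)^{u}-\sum_{j\ge0}\frac{(-|v|^2/4)^j}{j!\,(j-u/2)} .
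\]
This proves the first claim. The same formulas show that $K_w(x)$ is entire in $w$ for $x\neq1$, and that $K_w(1)$ has a simple pole at $w=d$ with residue $c_E$. Finally, $|K_w(x)|\le K_w(1)$ for $w>d$.
\end{proof}

Let $[\fa]\in C$ be the class of a finite idele generating the fractional ideal $\fa$. We have $[\fa]=\exp v$ exactly when $\fa$ has a generator in $\R_{>0}\exp(-v)$, and such a generator is unique. Hence
\begin{equation}\label{gen}
K^0_w([\fa])=\sum_{\alpha\in E:\ (\alpha)=\fa}U_w(\alpha),
\end{equation}
and $[\fa]=1$ if and only if $\fa$ is generated by a rational number.

In $\mathcal T_{abs}$ we multiply out the $L$-functions and get
\[
D^{k,l}_E=\sum_{\fa_1,\dots,\fa_{k+l}}K_w\big([\fa_1\cdots\fa_k(\fa_{k+1}\cdots\fa_{k+l})^{-1}]\big)\prod_i\Nm\fa_i^{-s_i}.
\]
There is a similar expression for $D_\pi$. Let $Z$ be the same sum with $K_w^0$ in place of $K_w$. Then
\begin{equation}\label{split}
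D=c(w)Z+D^\flat ,
\end{equation}
where $D^\flat$ is the sum over all $\chi$ of the product of $L$-functions, weighted by the Fourier coefficients of $S_w$. These decay rapidly. So $D^\flat$ is meromorphic everywhere, with poles only on $s_i=1$ and $w=d+2j$. The lemma also gives, for $\re s_i>1$,
\begin{equation}\label{diag}
\lim_{w\downarrow d}(w-d)D_E^{k,l}(\mathbf s,w)=c_E\,\mathcal A(\mathbf s),\qquad \mathcal A(\mathbf s)=\sum\prod_i\Nm\fa_i^{-s_i},
\end{equation}
where the sum is over tuples for which $\fa_1\cdots\fa_k(\fa_{k+1}\cdots\fa_{k+l})^{-1}$ is generated by a rational number.

\subsection{Test vectors}\label{test}
Let $\Sigma$ be a compact manifold, and let $\Phi(\kappa,t)$ be a smooth function on $\Sigma\times[0,\infty)$ vanishing for $t\ge1$, with Taylor coefficients $\Phi_j(\kappa)$ at $t=0$. For $y>0$ put
\[
\psi(\kappa,x,y)=x^{-b}(y/x)^u\,\Phi(\kappa,y/x)\quad(x>0),\qquad \psi(\kappa,x,y)=0\quad(x\le0).
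\]
The function
\[
\varphi(\kappa)=\int_0^1t^{b+u-2}\Phi(\kappa,t)\,dt
\]
is meromorphic in $b+u$, with at most simple poles at $b+u=1-j$ and residues $\Phi_j$. Fix a smooth function $\omega$ on $(0,\infty)$ with $\omega(t)=0$ for $t\le\frac12$ and $\omega(t)+\omega(1/t)=1$. Fix also a smooth function $\xi(y)$ equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Let $\mathcal S$ be the space of smooth functions on $\Sigma\times\R/\Z\times[0,\infty)$ which decay rapidly, with all derivatives, as $y\to\infty$.

\begin{lemma*}
Let $\re(b+u)>1$.

{\rm(i)} On any region $y\ge y_0>0$, the function $\sum_{m\in\Z}\psi(\kappa,x+m,y)-y^{1-b}\varphi(\kappa)$ extends to an entire family in $(b,u)$, rapidly decaying in $y$ with all derivatives.

{\rm(ii)} We have
\[
\sum_{m\in\Z}\omega(|x+m+iy|)\,\psi(\kappa,x+m,y)=y^uh(\kappa,x,y)+\xi(y)y^{1-b}\varphi(\kappa),
\]
where $h\in\mathcal S$ extends meromorphically in $(b,u)$, with poles only on $b+u=1-j$.
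\end{lemma*}

\begin{proof}
Let $\hat\psi(\kappa,\tau)$ be the Fourier transform of $x\mapsto\psi(\kappa,x,1)$, so that $\hat\psi(\kappa,0)=\varphi(\kappa)$. By homogeneity and Poisson summation, the difference in (i) equals $y^{1-b}\sum_{m\ne0}\hat\psi(\kappa,my)e(mx)$. The $N$-th derivative of $\psi(\kappa,x,1)$ is $O(x^{-\re(b+u)-N})$. Repeated integration by parts shows that, for $|\tau|\ge y_0$, the function $\hat\psi$ is entire in $(b,u)$ and decays rapidly with all derivatives. This proves (i), and also (ii) in the region $y\ge2$.

It remains to consider $y\le3$, where we may assume $|x|\le1$. After division by $y^u$, the $m$-th term in (ii) is $\omega(|x+m+iy|)(x+m)^{-b-u}\Phi(\kappa,y/(x+m))$. It vanishes unless $x+m>\frac13$, so it is smooth up to $y=0$. For $m\ge3$ the factor $\omega$ equals $1$, and we expand $\Phi$ to order $N$. The terms of the expansion sum to $\sum_{j<N}\Phi_j(\kappa)y^j\zeta(b+u+j,x+3)$, with the Hurwitz zeta function. The sum of the remainders converges with all derivatives for $\re(b+u)>1-N$.
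\end{proof}

\subsection{Epstein zeta functions}\label{epstein}
For a lattice $\Lambda$ in a Euclidean space of dimension $q$, and a smooth function $\varphi$ on the unit sphere, put $\zeta_\Lambda(z,\varphi)=\sum_{v\in\Lambda\setminus0}\varphi(v/|v|)|v|^{-z}$.

\begin{lemma*}
The function $(z-q)\zeta_\Lambda(z,\varphi)$ is entire. Suppose that the non-zero vectors of $\Lambda$ have length at least $\varepsilon$, where $0<\varepsilon\le1$, and those of the dual lattice $\Lambda^*$ have length at least $c_0>0$. Then
\[
(z-q)\zeta_\Lambda(z,\varphi)\ll_{q,c_0}\|\varphi\|_{C^N}\,\varepsilon^{-\max(\re z,\,q+1)},
\]
where $N$ and the implied constant are locally uniform in $z$.
\end{lemma*}

\begin{proof}
Put $M=\max(\re z,q+1)$ and $f(v)=\xi(|v|)\varphi(v/|v|)|v|^{-z}$. The difference $\zeta_\Lambda-\sum_\Lambda f$ is a finite sum, bounded by a constant times $\|\varphi\|_\infty\sum_{v\neq0}|v|^{-M}\ll\|\varphi\|_\infty\varepsilon^{-M}$. To $\sum_\Lambda f$ we apply Poisson summation; the inverse covolume is $O(\varepsilon^{-q})$. In polar coordinates one sees that $(z-q)\hat f(0)$ is entire. For $v^*\ne0$, integration by parts shows that $\hat f(v^*)$ is entire, and is $O(\|\varphi\|_{C^N}|v^*|^{-N})$ for even $N>q+|\re z|$. The sum of $|v^*|^{-N}$ over $\Lambda^*\setminus0$ is $O_{c_0}(1)$.
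\end{proof}

\subsection{Automorphic functionals}\label{autom}
Let $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$, and let $\Gamma_\infty\subset\Gamma$ be the upper unipotent subgroup. We write $g=g_{x,y}r_\theta$, where
\[
g_{x,y}=\begin{pmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{pmatrix},\qquad r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\in K.
\]
The Casimir operator is $\Omega=-y^2(\partial_x^2+\partial_y^2)+y\partial_x\partial_\theta$. We put $\lambda(z)=z(1-z)$ and $Y(g)=\max(1,\max_{\gamma\in\Gamma}y(\gamma g))$.

Suppose that $K$ acts smoothly on $\Sigma$. By an \emph{automorphic function} we mean a continuous function on $\Gamma\backslash G\times\Sigma$ with $f(gr,\kappa)=f(g,r\kappa)$ for $r\in K$. Let $\mathcal F_A$ be the space of smooth automorphic functions all of whose derivatives, by left invariant operators in $g$ and by differential operators in $\kappa$, are $O(Y^{-A})$. We regard a function $H$ on $\Sigma\times\R/\Z\times(0,\infty)$ as a function on $G\times\Sigma$, by $(g_{x,y}r,\kappa)\mapsto H(r\kappa,x,y)$. When the series converges, we put
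\[
PH(g,\kappa)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}H(\gamma g,\kappa).
\]

For $\varphi\in C^\infty(\Sigma)$, let $\Eis(\mu,\varphi)=P(y^\mu\varphi)$. The bottom row of $g$ is $y^{-1/2}(-\sin\theta,\cos\theta)$, and the bottom rows of the matrices $\gamma g$ are the primitive vectors of $\Z^2g$. Therefore
\begin{equation}\label{eis}
\zeta(2\mu)\Eis(\mu,\varphi)(g,\kappa)=\zeta_{\Z^2g}(2\mu,\varphi_\kappa),\qquad \varphi_\kappa(-\sin\theta,\cos\theta)=\varphi(r_\theta\kappa).
\end{equation}
The non-zero vectors of $\Z^2g$ and of its dual have length at least $Y^{-1/2}$. Applying Lemma \ref{epstein} to $Y^{-1/2}\Z^2g$, we see that $(\mu-1)\zeta(2\mu)\Eis(\mu,\varphi)$ is entire, and that
\begin{equation}\label{eisbound}
(\mu-1)\zeta(2\mu)\Eis(\mu,\varphi)\ll\|\varphi\|_{C^N}Y^{|\re\mu|+3}.
\end{equation}

Put $\sigma_0=2n+4$. We call a family $\ell_\sigma$ of measures on $\Gamma\backslash G\times\Sigma$ \emph{admissible} if it has the following two properties.
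\begin{enumerate}
\item[(a)] For $B\ge0$ and automorphic $f=O(Y^B)$, the integral $\ell_\sigma(f)$ converges absolutely and is holomorphic for $\re\sigma>n+B$. It is $O(\sup Y^{-B}|f|)$, locally uniformly in $\sigma$.
\item[(b)] The functional $\varphi\mapsto\ell_\sigma(\Eis(\mu,\varphi))$ continues meromorphically to $\re\sigma>\sigma_0$, $\re\mu>0$, with poles only on $\mu=1$, $\zeta(2\mu)=0$ and $\sigma-\mu=d$.
\end{enumerate}

\subsection{The resolvent}\label{resolvent}
We recall the spectral theorem for $L^2(\Gamma\backslash G)$; see \cite{Bo}. The operator $\Omega$ is essentially self-adjoint on smooth vectors. Its eigenvalues have no finite accumulation point. They are of the form $\lambda(z)$, with $z\in\Z$, or with $z=\frac12+it$ coming from a Maass cusp form. For even $m$, let $E_m(g,\mu)$ be the sum of $y^\mu e^{im\theta}$ over $\Gamma_\infty\backslash\Gamma$, and put
\[
Q_\mu f=\sum_m\Big(\int_{\Gamma\backslash G}f(g)E_{-m}(g,1-\mu)\,dg\Big)E_m(\cdot,\mu).
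\]
On the line $\re\mu=\frac12$ we have $Q_\mu=Q_{1-\mu}$, by the functional equation. For $f$ with bounded derivatives, the projection onto the part $[\frac14,\frac14+T^2]$ of the continuous spectrum is
\[
\Pi_Tf=c_1\int_{1/2-iT}^{1/2+iT}Q_\mu f\,d\mu ,
\]
with a constant $c_1$, and functions of $\Omega$ act on the integrand through $\lambda(\mu)$. All these operators, and the resolvent $R(z)=(\Omega-\lambda(z))^{-1}$, commute with $G$. We apply them to automorphic functions in the variable $g$.

\begin{proposition*}
Let $\ell_\sigma$ be admissible, $A\ge4$ and $f\in\mathcal F_A$. Then $\ell_\sigma(R(z)f)$, defined for non-real $z$ with $\re z>\frac12$, continues meromorphically to $\re\sigma>\sigma_0$, $\re z>3-A$. Its poles lie on $z\in\mathcal R$ and $\sigma+z=n$.
\end{proposition*}

\begin{proof}
Fix $T>0$; it suffices to work in the strip $|\operatorname{Im}z|<T$. There $R(z)(1-\Pi_T)$ is a meromorphic family of bounded operators commuting with $G$, with poles in $\mathcal R$. A fixed ball about $g$ covers its image in $\Gamma\backslash G$ at most $O(Y(g))$ times. By the Sobolev inequality, a smooth vector is therefore bounded by $Y^{1/2}$ times a constant multiple of its Sobolev norm of order two. Thus $R(z)(1-\Pi_T)f$ is a meromorphic family of functions of size $O(Y^{1/2})$, and property (a) takes care of it.

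For the remaining part, put
\[
\varphi_\mu(\kappa)=\sum_m\int_{\Gamma\backslash G}f(g,\kappa)E_{-m}(g,1-\mu)\,dg .
\]
The bound \eqref{eisbound} applies to $E_m$, with a constant polynomial in $m$. Integrating by parts in $\theta$, we see that the series converges in $C^\infty(\Sigma)$ for $0<\re\mu<A-2$. It is meromorphic there, with poles only where $\zeta(2-2\mu)=0$. Its $m$-th term is multiplied by $e^{im\theta}$ under $\kappa\mapsto r_\theta\kappa$, whence $Q_\mu f=\Eis(\mu,\varphi_\mu)$. By property (b), the function
\[
J(\sigma,\mu)=\ell_\sigma(\Eis(\mu,\varphi_\mu))
\]
is meromorphic for $\re\sigma>\sigma_0$ and $0<\re\mu<A-2$. It is holomorphic near the line $\re\mu=\frac12$, since $\zeta$ has no zeros of real part $1$. On this line $J=\ell_\sigma(Q_\mu f)$ is an absolutely convergent integral, by \eqref{eisbound} and (a), and so $J(\sigma,\mu)=J(\sigma,1-\mu)$.

We have $\lambda(\mu)-\lambda(z)=(z-\mu)(z+\mu-1)$. Partial fractions and the symmetry of $J$ give
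\[
\ell_\sigma(R(z)\Pi_Tf)=\frac{2c_1}{2z-1}\int_{1/2-iT}^{1/2+iT}\frac{J(\sigma,\mu)}{\mu-(1-z)}\,d\mu .
\]
This Cauchy integral continues holomorphically across the open segment. For $3-A<\re z<\frac12$, its continuation is the same integral plus $2\pi i\,J(\sigma,1-z)$. The poles of the last term lie on $z=0$, $\zeta(2z)=0$ and $\sigma+z=n$.
\end{proof}

\subsection{Approximate eigenvectors}\label{approx}
The next statement is Selberg's iteration, arranged so that the resolvent is applied only once.

\begin{proposition*}
Let $\ell_\sigma$ be admissible. Let $\mathcal H$ be a Fr\'echet space, and let $\mathsf D_\nu$ be continuous operators on $\mathcal H$ depending polynomially on $\nu$. Let $F_\nu$ be linear maps from $\mathcal H$ to automorphic functions, defined for large $\re\nu$. Suppose that for each $A$ the maps $F_\nu:\mathcal H\to\mathcal F_A$ are continuous and holomorphic in a half-plane $\re\nu>\nu_A$, and that
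\[
(\Omega-\lambda(\nu))F_\nu(h)=F_{\nu+1}(\mathsf D_\nu h).
\]
Then $\ell_\sigma(F_\nu(h))$ continues meromorphically to $\re\sigma>\sigma_0$, $\nu\in\CC$, with poles only on $\nu\in\mathcal R$ and $\sigma+\nu=n-j$.
\end{proposition*}

\begin{proof}
Fix $A\ge4$ and a positive integer $N>\nu_A+A$. The family $f_\nu=F_{\nu+N}(\mathsf D_{\nu+N-1}\cdots\mathsf D_\nu h)$ is holomorphic in $\mathcal F_A$ for $\re\nu>3-A$. For non-real $\nu$ with large real part we have $\prod_{j<N}(\Omega-\lambda(\nu+j))F_\nu(h)=f_\nu$. Partial fractions give
\[
F_\nu(h)=\sum_{j<N}q_j(\nu)R(\nu+j)f_\nu,\qquad q_j(\nu)=\prod_{\substack{0\le i<N\\ i\ne j}}\frac1{(j-i)(1-2\nu-i-j)} .
\]
The poles of $q_j$ are in $\frac12\Z$. Proposition \ref{resolvent} now gives the continuation to $\re\nu>3-A$, and $A$ is arbitrary.
\end{proof}

\section{Meromorphic continuation}

\subsection{One factor}
We prove Theorem \ref{poles}(i), including the continuation of $D_E^{1,0}$. The substitution $\chi\mapsto\bar\chi$ shows that $D_E^{0,1}$ is the same series.

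By \eqref{gen}, we have $Z=\sum_{\alpha\in\OO}|\Nm\alpha|^{-s}U_w(\alpha)$. Rational $\alpha$ contribute nothing, since $\re u>0$. Let $\Sigma$ be the unit sphere of $V_0$, and write $\alpha=x+y\kappa$ with $y>0$ and $\kappa\in\Sigma$. The summand is $\psi(\kappa,x,y)$, with $b=ns$ and
\[
\Phi(\kappa,t)=|\Nm(1+t\kappa)|^{-s}\,t^{-u}\,U_w(1+t\kappa).
\]
Let $\log_0$ be the projection of the logarithm to $V_0$. The function $p(t)=|t^{-1}\log_0(1+t\kappa)|$ is smooth and positive on the support, and $p(0)=1$. Hence $\Phi$ is an entire family of smooth functions.

The vector $y\kappa$ runs over $\Lambda_E\setminus0$, and for each value of it $x$ runs over a coset of $\Z$. Lemma \ref{test}(i) gives
\[
Z=\zeta_{\Lambda_E}(ns-1,\varphi)+(\text{an entire function of }s,w).
\]
By \eqref{split} and Lemma \ref{epstein}, $D^{1,0}_E$ is meromorphic on $\CC^2$, with at most simple poles on $s=1$, $w=d+2j$ and $w=n-ns-j$. The line $s=1$ meets $\mathcal T_0$, and the lines $w=d+2j$ with $j\geq1$ meet $\mathcal T_{abs}$, so they are not polar. The residue on $w=d$ is given by \eqref{diag}. The residue on $w=n-ns-j$ is
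\[
c(w)\,\zeta_{\Lambda_E}(ns-1,\Phi_j).
\]
We have $\Phi_0=1$ and $\Phi_j(-\kappa)=(-1)^j\Phi_j(\kappa)$. This gives the stated residue for $j=0$, and zero for odd $j$.

Let $j>0$ be even. On the line in question $u=1-ns-j$, so that near $t=0$
\[
\Phi=p^{1-j}e^{-nsq},\qquad q(t)=\log p(t)+\tfrac1n\log\Nm(1+t\kappa)=-\tfrac12\langle\kappa,\kappa^2\rangle t+O(t^2).
\]
Thus $\Phi_j$ is a polynomial in $s$ of degree at most $j$. Grouping the vectors of $\Lambda_E$ by length, we get $\zeta_{\Lambda_E}(ns-1,\Phi_j)=\sum_rQ_r(s)r^{1-ns}$, with polynomials $Q_r$. As $s\to+\infty$ the first non-zero term dominates, so it suffices to find $r$ with $Q_r\ne0$.

If $n=2$, then $\kappa^2=\pm1$ and $q=\mp t^2/6+O(t^4)$. Hence $\Phi_j$ is independent of $\kappa$ and has degree exactly $j/2$.

If $n\ge3$, the coefficient of $s^j$ in $Q_r$ is a positive multiple of $\sum_{|v|=r}\langle v,v^2\rangle^j$. It is positive for some $r$, provided that the cubic form $\langle v,v^2\rangle$ is not zero on $V_0$. Take a primitive idempotent $\epsilon\in V$, of trace $m\in\{1,2\}$. For $v=\epsilon-m/n$ we have $\langle v,v^2\rangle=m(n-m)(n-2m)/n^3$. This is non-zero unless $n=4$ and $m=2$. The only case left is $V=\CC^2$, where $v=(1+i,-1)$ gives $\langle v,v^2\rangle=\frac12$. \qed

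\subsection{Pairs of lattice vectors}\label{pairs}
Now let $\Sigma$ be the manifold of orthonormal pairs $\kappa=(e_1,e_2)$ in $V$. We let $G$ act on pairs $(\alpha,\beta)$ in $V$ by left multiplication of the column $(\beta,\alpha)^t$. Then $K$ preserves $\Sigma$, and $G$ preserves the area $\Delta=|\alpha\wedge\beta|$. Every linearly independent pair is uniquely of the form $\Delta^{1/2}g_{x,y}\kappa$, that is,
\begin{equation}\label{coord}
\alpha=|\alpha|e_1,\qquad\beta=|\alpha|(xe_1+ye_2),\qquad\Delta=|\alpha|^2y .
\end{equation}
In this way automorphic functions become functions of independent pairs, invariant under $\Gamma$ and under dilations. Fix a lattice $\fc\subset V$, and let $M$ be the set of independent pairs in $\fc$. The group $\Gamma$ acts freely on $M$. Put
\[
\ell_\sigma(f)=\sum_{(\alpha,\beta)\in\Gamma\backslash M}\Delta^{-\sigma}f(\alpha,\beta),\qquad\text{so that}\qquad\ell_\sigma(PH)=\sum_{\Gamma_\infty\backslash M}\Delta^{-\sigma}H(\kappa,x,y).
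\]

\begin{lemma*}
The family $\ell_\sigma$ is admissible.
\end{lemma*}

\begin{proof}
On $M$ we have $|\alpha|\gg1$ and $\Delta\gg1$, so $Y\ll\Delta$ by \eqref{coord}. Every orbit contains a pair with $x+iy$ in the standard fundamental domain, and then $|\alpha||\beta|\le2\Delta/\sqrt3$. Hence $\sum_{\Gamma\backslash M}\Delta^{-z}$ converges for $z>n$. This proves (a).

By (a) and \eqref{eisbound}, the function $\ell_\sigma(\Eis(\mu,\varphi))$ is meromorphic in the region
\begin{equation}\label{R1}
\re\mu>0,\qquad\re\sigma>n+3+\re\mu ,
\end{equation}
with poles only on $\mu=1$ and $\zeta(2\mu)=0$.

If in addition $\re\mu>n$, the sum over $\Gamma_\infty\backslash M$ converges absolutely, and we sum first over $\beta$ modulo $\Z\alpha$. Let $\fc_\alpha$ be the projection of $\fc$ to $\alpha^\perp$, a lattice of rank $d$, and let $\beta'$ be the projection of $\beta$. Then $\Delta=|\alpha||\beta'|$ and $y=|\beta'|/|\alpha|$. Each non-zero $\beta'\in\fc_\alpha$ occurs $m_\alpha=[\fc\cap\R\alpha:\Z\alpha]\ll|\alpha|$ times. Therefore
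\[
\ell_\sigma(\Eis(\mu,\varphi))=\sum_{\alpha\in\fc\setminus0}m_\alpha|\alpha|^{-\sigma-\mu}\,\zeta_{\fc_\alpha}\big(\sigma-\mu,\varphi(\alpha/|\alpha|,\cdot)\big).
\]
We have $|\beta'|\gg|\alpha|^{-1}$. The dual of $\fc_\alpha$ is $\fc^*\cap\alpha^\perp$, whose non-zero vectors have length $\gg1$. By Lemma \ref{epstein}, the term of index $\alpha$, multiplied by $\sigma-\mu-d$, is entire and
\[
\ll\|\varphi\|_{C^N}\,|\alpha|^{1-\re(\sigma+\mu)+\max(\re(\sigma-\mu),\,n)} .
\]
The exponent is less than $-n$ in the region
\begin{equation}\label{R2}
\re\mu>n,\qquad\re\sigma>n+1 .
\end{equation}
So the function continues to \eqref{R2}, with a pole only on $\sigma-\mu=d$. The regions \eqref{R1} and \eqref{R2} have a convex intersection, and together they cover $\re\sigma>\sigma_0$, $\re\mu>0$. This proves (b).
\end{proof}

\subsection{Two factors}
We prove Theorem \ref{poles}(ii), including the continuation of $D_E^{1,1}$.

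By the unit theorem, there is a smooth function $\varpi$ on $V^\times/\R_{>0}$, of compact support, with $\sum_{\epsilon\in\OO^\times}\varpi(\epsilon\alpha)=1$. Let $\fc$ run over representatives of the ideal classes. In the sum $Z$ over pairs of ideals $\fa,\fb$, write $\fa=\alpha\fc^{-1}$ and apply \eqref{gen} to $\fb\fa^{-1}$; note that $K_w^0$ is even. We obtain
\begin{gather*}
Z=\sum_\fc\Nm\fc^{s_1+s_2}\sum_{\alpha,\beta\in\fc\setminus0}\mathsf F(\alpha,\beta),\\
\mathsf F(\alpha,\beta)=\varpi(\alpha)|\Nm\alpha|^{-s_1}|\Nm\beta|^{-s_2}U_w(\beta/\alpha).
\end{gather*}
Linearly dependent pairs contribute nothing. We insert $1=\omega(|\beta|/|\alpha|)+\omega(|\alpha|/|\beta|)$, and in the second part we interchange the names of $\alpha$ and $\beta$. By homogeneity, each part takes the form
\[
Z'=\sum_{(\alpha,\beta)\in M}|\alpha|^{-2\sigma}\,\omega(|x+iy|)\,\psi(\kappa,x,y),\qquad\sigma=\tfrac n2(s_1+s_2).
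\]
In the first part $b=ns_2$ and $\Phi=t^{-u}\mathsf F(e_1,e_1+te_2)$. In the second $b=ns_1$ and $\Phi=t^{-u}\mathsf F(e_1+te_2,e_1)$. On the support of $\Phi$ we have $t<1$, and both arguments of $\mathsf F$ stay in a compact subset of $V^\times$. There $t^{-1}\log_0(1+te_2/e_1)$ is smooth and does not vanish, because $e_2/e_1\notin\R$. Hence $\Phi$ is an entire family of smooth functions.

The group $\Gamma_\infty$ acts by $x\mapsto x+m$, and $|\alpha|^{-2\sigma}=\Delta^{-\sigma}y^\sigma$. Lemma \ref{test}(ii) gives
\begin{equation}\label{two}
Z'=\ell_\sigma\big(P(y^\nu h)\big)+\ell_\sigma\big(P(\xi y^\mu\varphi)\big),\qquad\nu=\sigma+u,\quad\mu=\sigma+1-b .
\end{equation}
All the sums converge absolutely when $\re u>0$, $\re s_1$ is large and $s_2$ is close to $s_1$. The functions $h$ and $\varphi$ are meromorphic in $(s_1,s_2,w)$, with poles only on $b+u=1-j$. We now continue both terms of \eqref{two} to $\re\sigma>\sigma_0$.

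For the first term we use Proposition \ref{approx}, with $\mathcal H=\mathcal S$ and $F_\nu(h)=P(y^\nu h)$. Left invariant vector fields on $G$ are combinations of $y\partial_x$, $y\partial_y$ and $\partial_\theta$, with coefficients trigonometric in $\theta$. So all derivatives of $y^\nu h$ are $O(y^{\re\nu})$, and decay rapidly as $y\to\infty$. For $g$ in the fundamental domain and $\re\nu>1$, the sum of $y(\gamma g)^{\re\nu}$ over the cosets other than $\pm\Gamma_\infty$ is $O(Y^{1-\re\nu})$. We may therefore take $\nu_A=A+1$. The required relation holds with
\[
\mathsf D_\nu=-y(\partial_x^2+\partial_y^2)-2\nu\partial_y+\partial_x\partial_\theta ,
\]
where $\partial_\theta$ generates the action of $K$ on $\Sigma$. Thus the first term continues, and its additional poles lie on $\nu\in\mathcal R$ and $\sigma+\nu=n-j$.

In the series $P(\xi y^\mu\varphi)$ at most two terms are non-zero, since $\xi$ vanishes for $y\le1$. For $\re\mu<n+1$ this function is $O(Y^{n+1})$, and property (a) applies. For $\re\mu>n$ it equals $\Eis(\mu,\varphi)-P((1-\xi)y^\mu\varphi)$, where the last function is bounded, and properties (a) and (b) apply. The only additional pole is on $\sigma-\mu=d$, that is, on $b=n$.

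By \eqref{split}, the series $D^{1,1}_E$ is meromorphic for $\re\sigma>\sigma_0$. Its poles there lie on the planes listed in the theorem and on the planes $s_i=1$ and $w=d+2j$. Lemma \ref{convex} continues it to $\CC^3$, and removes the planes $s_i=1$ and $w=d+2j$ with $j\ge1$. \qed

\medskip
If $n=2$, the product of an ideal and its conjugate is generated by a rational number, and so $L(s,\bar\chi)=L(s,\chi)$. Then $D_E^{k,l}$ depends only on $k+l$. This completes the proof of the ``if'' part of Theorem \ref{main}.

\subsection{Cusp forms}
We prove Theorem \ref{cusp}. Let $\delta\in E$ be a square root of the discriminant, and write elements of $V$ as $z=x+y\delta/2$. Then $y(z)=\Tr(z/\delta)$ is integral on $\OO$. Let $\lambda_\pi$ denote the coefficients of $L(s,\pi)$. We have
\[
Z=\sum_{\alpha\in\OO}\lambda_\pi(\alpha)|\Nm\alpha|^{-s}U_w(\alpha).
\]
The terms with $y(\alpha)=0$ vanish. It suffices to treat the part $Z^+$ with $y(\alpha)>0$, since we may replace $\delta$ by $-\delta$. We take $\Sigma=K$, so that automorphic functions are simply functions on $\Gamma\backslash G$.

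\subsubsection{The functional}
Put
\[
\ell_\sigma(f)=\sum_{m\ge1}m^{1-\sigma}\int_0^1f(g_{\tau,1/m})\,e(-m\tau)\,d\tau .
\]
Since $Y(g_{\tau,1/m})\le m$, property (a) holds with $n=2$. Let $\tilde\varphi$ be the homogeneous function of degree $-2\mu$ on $\R^2$ which is summed in \eqref{eis}. The usual unfolding shows that the $m$-th integral for $\zeta(2\mu)\Eis(\mu,\varphi)$ is
\[
m^{\mu-1}\sum_{a\mid m}a^{1-2\mu}\cdot I(\mu,\varphi),\qquad I(\mu,\varphi)=\int_\R\big(\tilde\varphi(1,\tau)+\tilde\varphi(-1,-\tau)\big)e(-\tau)\,d\tau .
\]
Integration by parts shows that $I$ is entire in $\mu$. Hence
\[
\ell_\sigma(\Eis(\mu,\varphi))=I(\mu,\varphi)\,\frac{\zeta(\sigma-\mu)\zeta(\sigma+\mu-1)}{\zeta(2\mu)},
\]
and $\ell_\sigma$ is admissible.

\subsubsection{The Kirillov model}
We realize $\pi_\infty$ in its Kirillov model for the character $e(\Tr(z/\delta))$. We use the following standard facts; see \cite{JS,BH}. The invariant norm is that of $L^2(V^\times,d^\times z)$, and the smooth vectors include $C_c^\infty(V^\times)$. Since $\delta$ generates the different, a smooth vector $W$ gives a cusp form $\phi_W$, invariant under $\SL_2(\OO)$, with
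\begin{equation}\label{fourier}
\phi_W(g_{\tau,a})=\sum_{\alpha\in\OO\setminus0}\lambda_\pi(\alpha)|\Nm\alpha|^{-1/2}\,W(a\alpha)\,e(y(\alpha)\tau)\qquad(\tau\in\R,\ a>0).
\end{equation}
By the rapid decay of cusp forms, for each $A$ the restriction of $\phi_W$ to $G$ is bounded by $Y^{-A}$ times a Sobolev norm of $W$.

Let $z_{1,2}=x\pm y\delta/2$ be the two embeddings of $z$, and let $\partial_1,\partial_2$ be the corresponding derivatives (the Wirtinger derivatives if $E$ is imaginary). The complexified Lie algebra of $\SL_2(V)$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Its standard generators act by
\[
\mathsf e_p=c_pz_p,\qquad\mathsf h_p=2z_p\partial_p,\qquad\mathsf f_p=-c_p^{-1}(z_p\partial_p^2+\lambda_p/z_p)\qquad(p=1,2),
\]
where $c_1=-c_2=2\pi i/\delta$. The first two formulas hold by definition of the model. The third expresses that the Casimir operator $-(\mathsf h_p^2/4-\mathsf h_p/2+\mathsf e_p\mathsf f_p)$ acts by a scalar $\lambda_p$. The Lie algebra of $G$ is embedded diagonally, and $\partial_1+\partial_2=\partial_x$. For $G$ we therefore find
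\begin{gather}
\mathsf e=2\pi iy,\qquad\mathsf h=2(x\partial_x+y\partial_y),\qquad \mathsf f=-\mathsf e^{-1}(\Omega+\mathsf h^2/4-\mathsf h/2),\notag\\
\Omega=-z_1z_2\,\partial_x^2+(z_1-z_2)(\lambda_1/z_1-\lambda_2/z_2).\label{casimir}
\end{gather}

\subsubsection{The test vectors}
Let $\mathcal H$ be the space of smooth functions $h(y,t)$ on $\R\times[0,\infty)$ supported in $[\frac12,2]\times[0,\frac1{2|\delta|}]$. Put $W_{\nu,h}(z)=x^{1-\nu}h(y,1/x)$ for $x>0$, and zero otherwise. On its support $|z_1|\asymp|z_2|\asymp x$.

Decompose $W_{\nu,h}$ smoothly into pieces with $x\asymp2^i$. By the formulas for the generators, the Sobolev norm of order $N$ of the $i$-th piece is $O(2^{i(C_N-\re\nu)})$, for a constant $C_N$. So $W_{\nu,h}$ lies in any prescribed Sobolev completion of $\pi_\infty$ once $\re\nu$ is large enough. We let $F_\nu(h)$ be the restriction to $G$ of the corresponding cusp form. It satisfies \eqref{fourier}, and it is $O(Y^{-A})$ in a half-plane $\re\nu>\nu_A$. We take $\nu_A$ large enough to allow one more derivative.

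By \eqref{casimir}, the operators $\mathsf e,\mathsf h,\mathsf f$ map $W_{\nu,h}$ to functions of the same form, with the same $\nu$. Hence, by induction, $F_\nu(h)\in\mathcal F_A$ for $\re\nu>\nu_A$. We have $z_1z_2=x^2-y^2\delta^2/4$ and $-x^2\partial_x^2x^{1-\nu}=\lambda(\nu)x^{1-\nu}$, while the last term of $\Omega$ is $1/x$ times a smooth function of $(y,1/x)$. It follows that
\[
(\Omega-\lambda(\nu))W_{\nu,h}=W_{\nu+1,\mathsf D_\nu h},
\]
where $\mathsf D_\nu$ is a differential operator on $\mathcal H$, polynomial in $\nu$. Thus Proposition \ref{approx} applies.

Finally, choose a smooth function $\omega_0$ supported in $[\frac12,2]$, with $\omega_0(1)=1$, and put
\[
W(z)=\omega_0(y)\,|\Nm z|^{1/2-s}\,U_w(z).
\]
Then $W=W_{\nu,h}$ with $\nu=2s+u$, where $h\in\mathcal H$ is entire in $(s,w)$; the condition on the support follows from the choice of $\eta$. For $y(\alpha)=m\geq1$ we have $W(\alpha/m)=m^{2s-1}|\Nm\alpha|^{1/2-s}U_w(\alpha)$. So \eqref{fourier} gives
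\[
Z^+=\ell_{2s}(F_\nu(h))
\]
when $\re s$ is large and $\re u>0$. The right side is meromorphic for $2\re s>\sigma_0$, with poles only on $2s+u\in\mathcal R$ and $4s+u=2-j$. Since $u=w-1$, the theorem follows from \eqref{split} and Lemma \ref{convex}. \qed

\subsection{Higher moments}
It remains to prove the ``only if'' part of Theorem \ref{main}. We use the following extension of Estermann's theorem, due to Kurokawa \cite{Ku}; see also \cite{Mo}.

\begin{theorem*}[Kurokawa]
Let $\mathcal G$ be the Galois group of a finite Galois extension of $\Q$. Let $H_g(X)=1+\sum_{m=1}^Nh_m(g)X^m$, where the $h_m$ are virtual characters of $\mathcal G$. If some $H_g$ has a root off the unit circle, then the product $\prod_pH_{\mathrm{Frob}_p}(p^{-s})$ over the unramified primes is meromorphic for $\re s>0$, and has $\re s=0$ as a natural boundary.
\end{theorem*}

Put $k_0=2$ if $n\ge3$, and $k_0=3$ if $n=2$. We may interchange $k$ and $l$, and for $n=2$ we may assume $l=0$. So we have to exclude the case $k\ge k_0$.

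Suppose that $D_E^{k,l}$ is meromorphic on $\CC^{k+l+1}$. Applying \eqref{diag} at a generic point, we see that its pole along $w=d$ is simple, with residue $c_E\mathcal A$. Hence $\mathcal A$ is meromorphic on $\CC^{k+l}$. Let $m_i=1$ for $i\le k_0$ and $m_i=m_0$ for $i>k_0$, where $m_0$ is a large integer. Since $\mathcal A$ is holomorphic for $\re s_i>1$, the function
\[
\mathcal A_0(s)=\mathcal A(m_1s,\dots,m_{k+l}s)
\]
is meromorphic on $\CC$. We show that this is impossible.

The function $\mathcal A_0$ is an Euler product over the rational primes. Each factor is the generating function of a monoid which is the intersection of a lattice with an orthant. Such a monoid is finitely generated by Gordan's lemma, so the factor is a non-zero rational function of $p^{-s}$.

Let $\mathcal G$ be the Galois group of the normal closure of $E$, acting on the $n$ embeddings. Let $\mathcal M$ be the monoid of tuples $(\mathbf a_1,\dots,\mathbf a_{k+l})$ of vectors in $\Z_{\ge0}^n$ with
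\[
\sum_{i\le k}\mathbf a_i-\sum_{i>k}\mathbf a_i\in\Z\cdot(1,\dots,1).
\]
We grade it by $\sum m_i|\mathbf a_i|$, where $|\mathbf a|$ is the sum of the coordinates. Let $p$ be unramified, with Frobenius element $g$. Ideals of $p$-power norm correspond to $g$-invariant vectors $\mathbf a$, the norm being $p^{|\mathbf a|}$. So the Euler factor at $p$ is $A_g(p^{-s})$, where $A_g(X)$ is the graded trace of $g$ on $\CC[\mathcal M]$.

This algebra is finite over its $\mathcal G$-invariants. It is therefore finite over a polynomial ring generated by homogeneous invariants, of positive degrees $d_1,\dots,d_r$. The Koszul complex of these invariants has finite-dimensional homology, and it gives
\[
A_g(X)=H_g(X)\prod_{i=1}^r(1-X^{d_i})^{-1},
\]
with $H_g$ as in Kurokawa's theorem. Consequently $\prod_pH_{\mathrm{Frob}_p}(p^{-s})$ is meromorphic on $\CC$. To reach a contradiction, it suffices to find a zero of $A_1$ in the disc $|X|<1$.

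As $m_0\to\infty$, the function $A_1(X)$ converges locally uniformly in this disc to
\[
\sum_{m\ge0}\binom{m+k_0-1}{k_0-1}^nT^m,\qquad T=X^n .
\]
For $n=2$, the limit is $(1+4T+T^2)/(1-T)^5$, which vanishes at $T=\sqrt3-2$. For $n\ge3$, it is $Q(T)/(1-T)^{n+1}$, where $Q(T)=1+(2^n-n-1)T+\cdots$ has degree at most $n$. Since $2^n-n-1>n$, the polynomial $Q$ has a root with $|T|<1$. In both cases Hurwitz's theorem gives a zero of $A_1$ in the disc when $m_0$ is large. This completes the proof of Theorem \ref{main}. \qed

\end{document}
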